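\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathscr H}
\newcommand{\UU}{\mathscr U}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\oC}{\overline C}

\begin{document}

\title[Atomic decomposition on products of Siegel upper half spaces]
{A short proof of the atomic decomposition of $H^1$ on products of Siegel upper half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Wu proved that the holomorphic Hardy space $H^1$ on a product of two Siegel upper half spaces consists of the $\ell^1$ sums of Cauchy-Szeg\H o projections of bi-parameter $(2,N)$-atoms, when $N$ is large. We give a direct proof, valid for every $N\geq1$. Factorization on the upper half plane shows that the vertical $g$-function of an $H^1$ function is integrable, and the atoms are then cut out of a mixed derivative of the function. Neither boundary distributions nor any theorem on bi-parameter Hardy spaces is needed.
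\end{abstract}

\maketitle

\section{Introduction}

Atomic decompositions of holomorphic Hardy spaces in several variables begin with the work of Coifman-Rochberg-Weiss \cite{CRW} and Garnett-Latter \cite{GL} on the ball, and are known on many smooth pseudoconvex domains (cf. e.g. \cite{KL}). Product domains call for multi-parameter methods, as in Gundy-Stein \cite{GuS} and Chang-Fefferman \cite{CF}, where an atom lives on an arbitrary open set. Wang-Wu \cite{WW} obtained such a decomposition on the product of two Siegel upper half spaces. The purpose of this paper is to give a simpler proof of their theorem.

For $\alpha=1,2$, let $\HH_\alpha=\R\times\C^{n_\alpha}$ be the Heisenberg group, with product and norm
\[
(s,z)(s',z')=(s+s'+2\operatorname{Im}\langle z,z'\rangle,\,z+z'),\qquad \|(s,z)\|=(|z|^4+s^2)^{1/4}.
\]
It has distance $\|h^{-1}g\|$, balls $B_\alpha(g,r)$, homogeneous dimension $Q_\alpha=2n_\alpha+2$ and sub-Laplacian $\triangle_\alpha$. Put $\HH=\HH_1\times\HH_2$ and $\UU=\R_+^2\times\HH$. For a point $(\bt,\bg)\in\UU$ write $g_\alpha=(s_\alpha,z_\alpha)$ and $w_\alpha=s_\alpha+it_\alpha$. The volume preserving map $\pi:(w_\alpha,z_\alpha)_{\alpha}\mapsto(w_\alpha+i|z_\alpha|^2,z_\alpha)_{\alpha}$ carries $\UU$ onto the product of the Siegel upper half spaces $\{\operatorname{Im}\widetilde w_\alpha>|z_\alpha|^2\}$, and $f$ is {\it holomorphic} on $\UU$ if $f\circ\pi^{-1}$ is. We write $f(\bt)=f(\bt,\cdot)$. The {\it Hardy space} $H^p(\UU)$ consists of the holomorphic $f$ with
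\[
\|f\|_{H^p(\UU)}=\sup_{\bt\in\R^2_+}\|f(\bt)\|_{L^p(\HH)}<\infty .
\]

A {\it dyadic rectangle} is a product $R=I\times J$ of dyadic cubes of $\HH_1$ and $\HH_2$ (see Section \ref{sec:tools}). Let $\ell(I)$ be the diameter of $I$, let $\lambda I$ be the open ball of radius $\lambda\ell(I)$ about the center of $I$, and put $\lambda R=\lambda I\times\lambda J$. The family of maximal dyadic rectangles in $\Omega$ is $m(\Omega)$. We use multi-indices: $\bt^\sigma=t_1^{\sigma_1}t_2^{\sigma_2}$, $\triangle^\sigma=\triangle_1^{\sigma_1}\otimes\triangle_2^{\sigma_2}$, $\ell(R)^\sigma=\ell(I)^{\sigma_1}\ell(J)^{\sigma_2}$, $Q=(Q_1,Q_2)$, and an integer $N$ used as a multi-index means $(N,N)$.

Fix any $\oC>1$. A function $a\in L^2(\HH)$ is a {\it $(2,N)$-atom} if, for some open set $\Omega$ of finite measure and all $\sigma\in\{0,\dots,N\}^2$,
\begin{enumerate}
\item $a$ vanishes outside $\Omega$, and $\|a\|_2\le|\Omega|^{-1/2}$;
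\item $a=\sum_{R\in m(\Omega)}a_R$ in $L^2(\HH)$, where $a_R=\triangle^Nb_R$, the function $b_R$ is in the domain of $\triangle^\sigma$, and $\operatorname{supp}\triangle^\sigma b_R\subset\oC R$;
\item $\sum_{R\in m(\Omega)}\ell(R)^{4\sigma-4N}\|\triangle^\sigma b_R\|_2^2\le|\Omega|^{-1}$.
\end{enumerate}
Let $\PP:L^2(\HH)\to H^2(\UU)$ be the Cauchy-Szeg\H o projection. The space $H^1_{at,N}(\UU)$ consists of the sums $\sum_k\lambda_k\PP a_k$ with $(2,N)$-atoms $a_k$ and $\sum_k|\lambda_k|<\infty$. It is normed by the infimum of $\sum_k|\lambda_k|$.

\begin{thm}\label{thm:main}
For every integer $N\ge1$, the spaces $H^1_{at,N}(\UU)$ and $H^1(\UU)$ coincide, and their norms are equivalent.
\end{thm}

For $N>\max\{n_1+1,n_2+1\}/2$ this is \cite[Theorem 1.1]{WW}. The proof there uses a parabolic maximum principle and parabolic subharmonicity to bound the non-tangential maximal function of $f$, and then constructs a boundary distribution. That distribution is decomposed by quoting two substantial theorems: the maximal function characterization of $H^1(\HH_1\times\HH_2)$ by Cowling-Fan-Li-Yan \cite{CFLY}, which rests on a bi-parameter good-$\lambda$ inequality, and the atomic decomposition of Chen-Duong-Li-Ward-Yan \cite{CDLWY}.

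The passage through the non-tangential maximal function can be avoided. Put
\begin{equation}\label{eq:F}
F=t_1t_2\,\partial_{t_1}\partial_{t_2}f,\qquad d\mu(\bt)=\frac{dt_1dt_2}{t_1t_2},\qquad
\mathcal Gf(\bg)=\Big(\int_{\R_+^2}|F(\bt,\bg)|^2d\mu(\bt)\Big)^{1/2}.
\end{equation}

\begin{prop}\label{prop:g}
If $f\in H^1(\UU)$, then $\|\mathcal Gf\|_{L^1(\HH)}\lesssim\|f\|_{H^1(\UU)}$.
\end{prop}

The point is that $z_1,z_2$ are only parameters in this inequality. It does not involve the group structure, and follows by applying a one-variable inequality twice. Since $\partial_{t_1}\partial_{t_2}f$ is holomorphic in all variables, the sub-mean value property then gives control of $F$ on whole Whitney boxes. Sorting these boxes by size produces the atoms.

The devices used along this route are known. For a product of half planes, the $g$-function inequality belongs to the theory of Gundy-Stein \cite{GuS}; see also \cite[Theorem 1.2]{FGWW}. We prove it by the classical factorization argument (cf. \cite[Chapter XIV]{Z}). Iteration of Hilbert space valued inequalities is used by Fu-Grafakos-Wang-Wu \cite{FGWW} and Calzi \cite{Ca} for the converse inequality on tube domains. The passage to Whitney boxes is in the manner of Peetre \cite{Pe}, the sorting is that of Chang-Fefferman \cite{CF}, and supports are controlled by the wave equation as in \cite{CDLWY}. From \cite{CDLWW,WW} we keep the observation that holomorphic functions satisfy heat equations. As in \cite{WW}, the bound for $\PP a$ follows R.~Fefferman's scheme \cite{Fe} based on Journ\'e's lemma \cite{J}, but here it needs just one estimate of a one-parameter kernel. All these steps, Journ\'e's lemma included, are proved below. Beyond textbook analysis, we quote only the formula for $\PP$ and the three one-parameter facts in Section \ref{sec:tools}.

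Section 2 contains the preliminaries. In Section 3 we show that $\PP$ is uniformly bounded on atoms. In Section 4 we decompose an $H^1(\UU)$ function, assuming Proposition \ref{prop:g}, which is proved in Section 5. Implicit constants depend only on $n_1,n_2,N,\oC$ and the dyadic cubes.

\section{The flat model and the Cauchy-Szeg\H o kernel}

\subsection{Standard facts on the Heisenberg group}\label{sec:tools}
On $\HH_\alpha$ write $z_j=x_j+iy_j$, and let
\[
X_j=\partial_{x_j}+2y_j\partial_s,\qquad Y_j=\partial_{y_j}-2x_j\partial_s,\qquad
\triangle_\alpha=-\frac1{4n_\alpha}\sum_{j=1}^{n_\alpha}(X_j^2+Y_j^2).
\]
These operators are left invariant, and $[X_j,Y_j]=-4\partial_s$.

\smallskip
(A) {\it Dyadic cubes} \cite{Ch}. There are $\delta,c\in(0,1)$ and, for each $j\in\mathbb Z$, a family of disjoint open sets covering $\HH_\alpha$ up to a null set, the cubes of generation $j$. Each such cube $I$ lies in a unique cube $I^{(k)}$ of generation $j-k$ for every $k\ge0$, contains the ball of radius $c\delta^j$ about its center, and has $\ell(I)\approx\delta^j$. We call the $I^{(k)}$, $k\geq 0$, the {\it ancestors} of $I$. A cube is always taken together with its generation, and maximality refers to the ancestor relation.

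\smallskip
(B) {\it The Fefferman-Stein inequality} \cite{GLY}. The uncentered Hardy-Littlewood maximal operator $M_\alpha$ of $\HH_\alpha$ satisfies
$\|(\sum_j|M_\alpha u_j|^4)^{1/4}\|_2\lesssim\|(\sum_j|u_j|^4)^{1/4}\|_2$.

\smallskip
(C) {\it The sub-Laplacian.} On the domain $\{u\in L^2:\triangle_\alpha u\in L^2\}$, the operator $\triangle_\alpha$ is self-adjoint, nonnegative and injective \cite[Section 3]{Fo}. It has finite propagation speed \cite{Me,Si}: there is a constant $\kappa$ such that $\cos(r\sqrt{\triangle_\alpha})u$ is supported within distance $\kappa|r|$ of $\operatorname{supp}u$.

\smallskip
By Fubini's theorem, (B) also holds for $M=M_1M_2$ on $\HH$. Call a dyadic rectangle $R$ {\it $E$-dense} if $|R\cap E|>|R|/2$. In that case $M\chi_E\ge c_\lambda>0$ on $\lambda R$ for $\lambda>1$. As $M$ is bounded on $L^2$,
\begin{equation}\label{eq:dense}
\Big|\bigcup\{\lambda R: R\text{ is $E$-dense}\}\Big|\le C_\lambda|E|.
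\end{equation}

\subsection{The sub-mean value inequality and the heat equations}
By the chain rule, $f$ is holomorphic on $\UU$ exactly when, in each factor,
\begin{equation}\label{eq:CR}
\partial_tf=i\partial_sf,\qquad (X_j+iY_j)f=0\quad\text{for all }j.
\end{equation}
So holomorphy is preserved by left translations, and by the dilations $(t,s,z)\mapsto(r^2t,r^2s,rz)$ of either factor. Let $W(\bt)=\prod_\alpha(t_\alpha/2,2t_\alpha)$ and $B(\bg,\sqrt\bt)=\prod_\alpha B_\alpha(g_\alpha,\sqrt{t_\alpha})$. For holomorphic $f$ and $q>0$,
\begin{equation}\label{eq:submean}
|f(\bt,\bg)|^q\le C_q\,\bt^{-Q/2}\int_{B(\bg,\sqrt\bt)}\int_{W(\bt)}|f(\br,\bh)|^q\,d\mu(\br)\,d\bh .
\end{equation}
Indeed, by invariance we may take $\bt=(1,1)$ and $\bg=0$, and then \eqref{eq:submean} follows from the subharmonicity of $|f\circ\pi^{-1}|^q$ on a small Euclidean ball. Taking $q=1$, and then using $\|u\|_2^2\le\|u\|_1\|u\|_\infty$, we get
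\begin{equation}\label{eq:size}
\|f(\bt)\|_\infty\lesssim\bt^{-Q/2}\|f\|_{H^1(\UU)},\qquad \|f(\bt)\|_2\lesssim\bt^{-Q/4}\|f\|_{H^1(\UU)}.
\end{equation}

Write $e^{-\bt\triangle}=e^{-t_1\triangle_1}e^{-t_2\triangle_2}$.

\begin{lem}\label{lem:heat}
A holomorphic $f$ satisfies $\partial_{t_\alpha}f=-\triangle_\alpha f$. If moreover $\|f(\bt)\|_2$ is locally bounded on $\R_+^2$, then $f(\bt+\br)=e^{-\bt\triangle}f(\br)$ for $\bt,\br\in\R_+^2$.
\end{lem}

\begin{proof}
By \eqref{eq:CR}, in the factor $\alpha$,
\[
0=\sum_j(X_j-iY_j)(X_j+iY_j)f=-4n_\alpha(\triangle_\alpha+i\partial_{s_\alpha})f=-4n_\alpha(\triangle_\alpha+\partial_{t_\alpha})f.
\]
Under the extra hypothesis, Cauchy's formula in $w_1,w_2$ shows that all $\bt$-derivatives of $f$ have locally bounded $L^2$ norms. So $\bt\mapsto f(\bt)$ is smooth into $L^2$, with values in the domain of $\triangle_\alpha$. The difference $v(t)=f(r_1+t,r_2)-e^{-t\triangle_1}f(\br)$ satisfies $v(0)=0$ and $\frac d{dt}\|v\|_2^2=-2\langle\triangle_1v,v\rangle\le0$. Hence $v=0$. The second variable is treated in the same way.
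\end{proof}

\subsection{The Cauchy-Szeg\H o kernel}
We recall the classical formula for $\PP$ (\cite{KS}; see also \cite[Chapter XII]{St}). With suitable constants $c_\alpha>0$, let
\[
S^\alpha_t(s,z)=\frac{c_\alpha}{(|z|^2+t-is)^{n_\alpha+1}},\qquad
\PP^\alpha_tu(g)=\int_{\HH_\alpha}u(h)\,\overline{S^\alpha_t(g^{-1}h)}\,dh .
\]
Then each $\PP_t^\alpha$ is a contraction on $L^2(\HH_\alpha)$, we have $\PP u(\bt)=\PP^1_{t_1}\PP^2_{t_2}u$, and $\PP$ recovers every function in $H^2(\UU)$ from its boundary value. Note that $S_t^\alpha(g)$ is holomorphic in $(t,g)$, and that
\begin{equation}\label{eq:kernel}
\|S^\alpha_t\|_2\approx t^{-Q_\alpha/4},\qquad|\partial_tS^\alpha_t(g)|\lesssim\|g\|^{-Q_\alpha-2}.
\end{equation}

\begin{lem}\label{lem:one}
Let $I\subset I'$ be dyadic cubes of $\HH_\alpha$, and let $b$ be in the domain of $\triangle_\alpha$ and vanish outside $\oC I$. Then, uniformly in $t>0$,
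\begin{align}
\int_{(3\oC I')^c}|\PP_t^\alpha\triangle_\alpha b|&\lesssim\ell(I')^{-2}\|b\|_1,\label{eq:tail}\\
\|\PP_t^\alpha\triangle_\alpha b\|_1&\lesssim|I|^{1/2}\big(\|\triangle_\alpha b\|_2+\ell(I)^{-2}\|b\|_2\big).\label{eq:whole}
\end{align}
\end{lem}

\begin{proof}
Integration by parts and the heat equation give
\[
\PP_t^\alpha\triangle_\alpha b(g)=-\int b(h)\,\overline{\partial_tS^\alpha_t(g^{-1}h)}\,dh .
\]
If $h\in\oC I$ and $g\notin3\oC I'$, then $\|g^{-1}h\|\ge\ell(I')$. So \eqref{eq:tail} follows from \eqref{eq:kernel}. For \eqref{eq:whole}, use the Cauchy-Schwarz inequality on $3\oC I$, and \eqref{eq:tail} with $I'=I$ on its complement.
\end{proof}

\section{The boundedness of the Cauchy-Szeg\H o projection on atoms}

\subsection{Journ\'e's covering lemma}

\begin{lem}\label{lem:Journe}
Let $\Omega\subset\HH$ be open and of finite measure. For each $R=I\times J\in m(\Omega)$ there are ancestors $I^*$ of $I$ and $J^*$ of $J$ such that $\Omega^*=\bigcup_R3\oC(I^*\times J^*)$ has measure $\lesssim|\Omega|$, and
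\[
\sum_{R\in m(\Omega)}\gamma_R^2|R|\lesssim|\Omega|,\qquad\text{where}\quad
\gamma_R=\frac{\ell(I)^2}{\ell(I^*)^2}+\frac{\ell(J)^2}{\ell(J^*)^2}.
\]
\end{lem}

\begin{proof}
Let $\mathcal R$ be a family of dyadic rectangles contained in a set $E$ of finite measure, such that distinct members with the same first factor are disjoint. For $I\times J\in\mathcal R$, let $I^*$ be the highest ancestor of $I$ for which $I^*\times J$ is $E$-dense. We claim that
\begin{equation}\label{eq:J}
\sum_{I\times J\in\mathcal R}|I\times J|\,\big(\ell(I)/\ell(I^*)\big)^4\lesssim|E|.
\end{equation}
Let $E_I$ be the union of the cubes $J'$ with $I\times J'\subset E$. It decreases when $I$ is replaced by an ancestor. Fix $k\ge1$ and consider the members with $I^*=I^{(k-1)}$. For these, $J\subset E_I$, while $|J\cap E_{I^{(k)}}|\le|J|/2$ because $I^{(k)}\times J$ is not $E$-dense. So their measures add up to at most
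\[
2\sum_I\big|I\times(E_I\setminus E_{I^{(k)}})\big|\le2k|E|.
\]
The last inequality holds because the sets in the sum lie in $E$, and two of them can meet only if their cubes are nested and fewer than $k$ generations apart. Multiplying by $\delta^{4k}$ and summing over $k$ proves \eqref{eq:J}.

Apply this to $\mathcal R=m(\Omega)$ and $E=\Omega$. This defines $I^*$ and handles the first term of $\gamma_R$. Let $\mathcal R'$ be the family of the distinct rectangles $I^*\times J$ so obtained, and $E'$ its union. Then $|E'|\lesssim|\Omega|$ by \eqref{eq:dense}. By the choice of $I^*$, distinct members of $\mathcal R'$ with the same second factor are disjoint. So the claim, with the factors exchanged, provides $J^*$ such that $I^*\times J^*$ is $E'$-dense and
\[
\sum_{I^*\times J\in\mathcal R'}|I^*\times J|\,\big(\ell(J)/\ell(J^*)\big)^4\lesssim|\Omega|.
\]
The members of $m(\Omega)$ that give the same $I^*\times J$ are disjoint subsets of it, so this handles the second term. Finally, $|\Omega^*|\lesssim|E'|$ by \eqref{eq:dense}.
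\end{proof}

\subsection{The projection of a $(2,N)$-atom}

\begin{prop}\label{prop:atom}
For $N\ge1$, every $(2,N)$-atom $a$ satisfies $\|\PP a\|_{H^1(\UU)}\lesssim1$.
\end{prop}

\begin{proof}
Fix $\bt$. Put $\beta_R=\max_\sigma\ell(R)^{2\sigma-2N}\|\triangle^\sigma b_R\|_2$, so that $\sum_R\beta_R^2\lesssim|\Omega|^{-1}$. For $R=I\times J\in m(\Omega)$, let $v=\triangle^{N-1}b_R$ and $u=\PP^2_{t_2}\triangle_2v$. Then $\PP a_R(\bt)=\PP^1_{t_1}\triangle_1u$, and $u$ vanishes outside $\oC I\times\HH_2$. Apply \eqref{eq:tail} in the first variable, then \eqref{eq:whole} in the second, and then the Cauchy-Schwarz inequality on $\oC I$:
\[
\int_{(3\oC I^*)^c\times\HH_2}|\PP a_R(\bt)|\lesssim\frac{\|u\|_1}{\ell(I^*)^2}
\lesssim\frac{|R|^{1/2}}{\ell(I^*)^2}\Big(\|\triangle_2v\|_2+\frac{\|v\|_2}{\ell(J)^2}\Big)
\lesssim\gamma_R|R|^{1/2}\beta_R .
\]
The same bound holds on $\HH_1\times(3\oC J^*)^c$ by symmetry, and these two sets cover the complement of $\Omega^*$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:Journe},
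\[
\|\PP a(\bt)\|_1\lesssim|\Omega^*|^{1/2}\|a\|_2+\Big(\sum_R\gamma_R^2|R|\Big)^{1/2}\Big(\sum_R\beta_R^2\Big)^{1/2}\lesssim1.\qedhere
\]
\end{proof}

\section{Holomorphic atomic decomposition}

Let $f\in H^1(\UU)$, and let $F$ be as in \eqref{eq:F}. We write $\|\cdot\|_\mu$ for the norm of $L^2_\mu=L^2(\UU,d\mu\,d\bg)$.

\subsection{A discrete square function}
The {\it Whitney box} over a dyadic rectangle $R$ of generation $j=(j_1,j_2)$ is
\[
T(R)=(\delta^{2j_1+2},\delta^{2j_1}]\times(\delta^{2j_2+2},\delta^{2j_2}]\times R.
\]
These boxes partition $\UU$ up to a null set. Put
\[
c_R=|R|^{-1/2}\|\chi_{T(R)}F\|_\mu,\qquad \mathcal Df=\Big(\sum_Rc_R^2\chi_R\Big)^{1/2}.
\]

\begin{lem}\label{lem:D}
$\|\mathcal Df\|_1\lesssim\|f\|_{H^1(\UU)}$.
\end{lem}

\begin{proof}
Let $W_j=\prod_\alpha(\delta^{2j_\alpha+2}/2,\,2\delta^{2j_\alpha})$ and $u_j=(\int_{W_j}|F(\br)|^2d\mu(\br))^{1/4}$. The sets $W_j$ have equal $\mu$-measure and bounded overlap; in particular $\sum_ju_j^4\lesssim(\mathcal Gf)^2$. Let $R$ have generation $j$, and let $(\bt,\bg)\in T(R)$. Apply \eqref{eq:submean} with $q=1/2$ to the holomorphic function $\partial_{t_1}\partial_{t_2}f$, and use H\"older's inequality on $W(\bt)\subset W_j$. This gives
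\[
|F(\bt,\bg)|^{1/2}\lesssim\bt^{-Q/2}\int_{B(\bg,\sqrt\bt)}u_j\lesssim\inf_RMu_j ,
\]
since $R$ lies in a fixed dilate of $B(\bg,\sqrt\bt)$. Hence $c_R^2\lesssim(Mu_j)^4$ on $R$. Rectangles of one generation are disjoint, so (B) yields
\[
\|\mathcal Df\|_1\lesssim\Big\|\Big(\sum_j(Mu_j)^4\Big)^{1/4}\Big\|_2^2\lesssim\Big\|\Big(\sum_ju_j^4\Big)^{1/4}\Big\|_2^2\lesssim\|\mathcal Gf\|_1 .
\]
Now apply Proposition \ref{prop:g}.
\end{proof}

\subsection{A reproducing formula}
Fix an integer $L>\max\{N,Q_1/4,Q_2/4\}$. Let $\phi$ be the convolution square of a nonzero, real, even function in $C_c^\infty(-\eta,\eta)$, where $\eta>0$ is a small constant chosen in the next lemma. Then $\Phi(\lambda)=\int\phi(r)\cos(r\sqrt\lambda)\,dr$ is nonnegative and rapidly decreasing on $[0,\infty)$. We normalize it so that
\begin{equation}\label{eq:theta}
\int_0^\infty\theta(\lambda)\frac{d\lambda}\lambda=1,\qquad\text{where}\quad\theta(\lambda)=\lambda^{L+1}e^{-\lambda}\Phi(\lambda).
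\end{equation}
For a pair $m$ of positive integers, let $\Psi_m(\bt)=\bt^m\triangle^m\Phi(t_1\triangle_1)\Phi(t_2\triangle_2)$. The spectral theorem gives $\int\|\Psi_m(\bt)u\|_2^2\,d\mu(\bt)=C_m\|u\|_2^2$. Therefore
\begin{equation}\label{eq:Pi}
\langle\Pi_mG,u\rangle=\int_{\R_+^2}\langle G(\bt),\Psi_m(\bt)u\rangle\,d\mu(\bt),\qquad u\in L^2(\HH),
\end{equation}
defines a bounded operator $\Pi_m:L^2_\mu\to L^2(\HH)$.

\begin{lem}\label{lem:particle}
Let $R$ be a dyadic rectangle, and let $G\in L^2_\mu$ vanish outside $\bigcup_{R'\subset R}T(R')$. Then $\Pi_LG=\triangle^Nb$, where, for every $\sigma\in\{0,\dots,N\}^2$, $b$ is in the domain of $\triangle^\sigma$,
\[
\operatorname{supp}\triangle^\sigma b\subset\oC R\qquad\text{and}\qquad\|\triangle^\sigma b\|_2\lesssim\ell(R)^{2N-2\sigma}\|G\|_\mu .
\]
\end{lem}

\begin{proof}
Let $R=I\times J$. Where $G(\bt,\bg)\ne0$, we have $\bg\in R$, $\sqrt{t_1}\lesssim\ell(I)$ and $\sqrt{t_2}\lesssim\ell(J)$. Put $b=\Pi_{L-N}(\bt^NG)$. For $u$ in the domain of the self-adjoint operator $\triangle^\sigma$ we have $\Psi_m(\bt)\triangle^\sigma u=\bt^{-\sigma}\Psi_{m+\sigma}(\bt)u$. So \eqref{eq:Pi} shows that $b$ is in this domain, and that
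\[
\triangle^\sigma b=\Pi_{L-N+\sigma}(\bt^{N-\sigma}G).
\]
This gives $\triangle^Nb=\Pi_LG$ and the norm estimate. By (C) and the locality of $\triangle^m$, the operator $\Psi_m(\bt)$ enlarges supports by at most $2\kappa\eta\sqrt{t_\alpha}$ in the factor $\alpha$. If $\eta$ is small enough, independently of $R$, the support of $\triangle^\sigma b$ is therefore a compact subset of $\oC R$.
\end{proof}

The function $F$ need not belong to $L^2_\mu$. Nevertheless, $f$ can be recovered from pieces of $F$ that do.

\begin{lem}\label{lem:rep}
Suppose that $F=\sum_k\chi_{E_k}F$ almost everywhere, where the sets $E_k\subset\UU$ are disjoint and $\chi_{E_k}F\in L^2_\mu$. Then $f=\sum_k\PP\Pi_L(\chi_{E_k}F)$ at every point of $\UU$.
\end{lem}

\begin{proof}
Write the point as $(2\br,\bg)$, and put $K_\bt(\bh)=\prod_\alpha S^\alpha_{t_\alpha}(g_\alpha^{-1}h_\alpha)$. Thus $\PP u(\bt,\bg)=\langle u,K_\bt\rangle$. By \eqref{eq:size} and \eqref{eq:kernel}, Lemma \ref{lem:heat} applies to both $f$ and $K$. It gives
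\[
F(\bt)=t_1t_2\triangle_1\triangle_2e^{-\bt\triangle/2}f(\bt/2),\qquad K_{2\br}=e^{-\br\triangle}K_\br .
\]
By the spectral theorem and \eqref{eq:size},
\[
\|F(\bt)\|_2\lesssim\bt^{-Q/4}\|f\|_{H^1(\UU)},\qquad\|\Psi_L(\bt)K_{2\br}\|_2\le C_\br\prod_\alpha\min\{1,t_\alpha^L\}.
\]
Since $L>Q_\alpha/4$, the function $F(\bt)\overline{\Psi_L(\bt)K_{2\br}}$ is integrable over $\UU$ with respect to $d\mu\,d\bh$. We may therefore add up its integrals over the sets $E_k$. Using \eqref{eq:Pi}, and then $e^{-\br\triangle}f(\bt)=e^{-\bt\triangle}f(\br)$, we obtain
\begin{align*}
\sum_k\PP\Pi_L(\chi_{E_k}F)(2\br,\bg)&=\int_{\R_+^2}\langle F(\bt),\Psi_L(\bt)K_{2\br}\rangle\,d\mu(\bt)\\
&=\int_{\R_+^2}\langle\theta(t_1\triangle_1)\theta(t_2\triangle_2)f(\br),K_\br\rangle\,d\mu(\bt)=\langle f(\br),K_\br\rangle .
\end{align*}
The last step uses \eqref{eq:theta} and the injectivity of $\triangle_1,\triangle_2$. Finally, $f(\br+\cdot)$ belongs to $H^2(\UU)$ and has boundary value $f(\br)$, so $\langle f(\br),K_\br\rangle=f(2\br,\bg)$.
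\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:atom} and \eqref{eq:size}, any series $\sum_k\lambda_k\PP a_k$ with atoms $a_k$ and $\sum_k|\lambda_k|<\infty$ converges locally uniformly, and its sum has $H^1(\UU)$ norm $\lesssim\sum_k|\lambda_k|$.

Conversely, let $f\in H^1(\UU)$. For $k\in\mathbb Z$ put $O_k=\{\mathcal Df>2^k\}$, and let $\mathcal B_k$ be the family of dyadic rectangles that are $O_k$-dense but not $O_{k+1}$-dense. These families are disjoint. Each $R$ with $c_R>0$ belongs to one of them, because $R\subset O_k$ when $2^k<c_R$, and $|O_k|\to0$ as $k\to\infty$. Discard those $k$ for which $\mathcal B_k$ is empty, and put
\[
\Omega_k=\bigcup_{R\in\mathcal B_k}\oC R,\qquad E_k=\bigcup_{R\in\mathcal B_k}T(R).
\]
The set $\Omega_k$ is open, and $|\Omega_k|\lesssim|O_k|$ by \eqref{eq:dense}. Since $|R|\le2|R\setminus O_{k+1}|$ for $R\in\mathcal B_k$,
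\begin{equation}\label{eq:energy}
\|\chi_{E_k}F\|_\mu^2=\sum_{R\in\mathcal B_k}c_R^2|R|\le2\int_{\Omega_k\setminus O_{k+1}}(\mathcal Df)^2\le8\cdot4^k|\Omega_k|.
\end{equation}
With a large constant $A$, define
\[
\lambda_k=A2^k|\Omega_k|,\qquad G_k=\lambda_k^{-1}\chi_{E_k}F,\qquad a_k=\Pi_LG_k .
\]
Then $f=\sum_k\lambda_k\PP a_k$ by Lemma \ref{lem:rep}, and by Lemma \ref{lem:D},
\[
\sum_k\lambda_k\lesssim A\sum_k2^k|O_k|\lesssim A\|\mathcal Df\|_1\lesssim A\|f\|_{H^1(\UU)} .
\]

It remains to check that $a_k$ is an atom associated with $\Omega_k$. Assign each member of $\mathcal B_k$ to one rectangle of $m(\Omega_k)$ containing it. For $R\in m(\Omega_k)$, let $G_{k,R}$ be the restriction of $G_k$ to the Whitney boxes of the rectangles assigned to $R$. Then $G_k=\sum_RG_{k,R}$ is an orthogonal sum in $L^2_\mu$. Hence $a_k=\sum_R\Pi_LG_{k,R}=\sum_R\triangle^Nb_R$ in $L^2(\HH)$, with $b_R$ given by Lemma \ref{lem:particle}. That lemma gives condition (2). Together with \eqref{eq:energy}, it also gives
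\[
\|a_k\|_2^2+\sum_{R\in m(\Omega_k)}\ell(R)^{4\sigma-4N}\|\triangle^\sigma b_R\|_2^2\lesssim\|G_k\|_\mu^2\le8A^{-2}|\Omega_k|^{-1}.
\]
So the inequalities in (1) and (3) hold once $A$ is large enough. Lastly, $a_k$ is also the $L^2$ sum of the functions $\Pi_L(\chi_{T(R)}G_k)$, $R\in\mathcal B_k$. By Lemma \ref{lem:particle} these are supported in $\oC R\subset\Omega_k$, so $a_k$ vanishes outside $\Omega_k$. \qed

\begin{rem}
The atoms can even be taken with compact support in their open sets. Split $\mathcal B_k$ into finite families, of which the $n$-th ($n\ge0$) carries at most the fraction $4^{-n}$ of the sum in \eqref{eq:energy}. The same construction then gives $a_k=\sum_n2^{-n}a_{k,n}$, with atoms $a_{k,n}$ compactly supported in $\Omega_k$.
\end{rem}

\section{The vertical $g$-function}

\subsection{Factorization on the upper half plane}
Let $h$ be holomorphic on the upper half plane $\C_+$, with values in a separable Hilbert space $(\mathcal K,|\cdot|)$. Put
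\[
g(h)(s)=\Big(\int_0^\infty|h'(s+it)|^2\,t\,dt\Big)^{1/2}.
\]
For $h\in H^2(\C_+;\mathcal K)$, Plancherel's theorem applied to each coordinate gives $\|g(h)\|_2=\frac12\|h\|_{H^2}$.

\begin{lem}\label{lem:half}
If $h$ is bounded and holomorphic on $\{\operatorname{Im}w>-\varepsilon\}$ for some $\varepsilon>0$, with values in $\mathcal K$, then
\[
\int_\R g(h)(s)\,ds\le C\int_\R|h(s)|\,ds
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
We may assume that $h\not\equiv0$ and that $\Lambda=\int_\R|h|\,ds$ is finite. Let $P[\,\cdot\,]$ denote the Poisson integral of a function on $\R$. Since $\log|h|$ is subharmonic and bounded above, $\log|h|\le P[\log|h|]$ on $\C_+$. In particular, the right side is finite and harmonic. So there is a zero-free scalar holomorphic function $u$ on $\C_+$ with $2\log|u|=P[\log|h|]$. Put $v=h/u$. Then $|h|\le|u|^2$, and with Jensen's inequality we get
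\[
|v|\le|u|\le P\big[|h|^{1/2}\big].
\]
Thus $u$ and $v$ have $H^2$ norms at most $\Lambda^{1/2}$. By the Hardy-Littlewood maximal theorem, $u^+(s)=\sup_{t>0}|u(s+it)|$ satisfies $\|u^+\|_2\le C\Lambda^{1/2}$. Now $|h'|\le|u|(|u'|+|v'|)$, so $g(h)\le u^+\big(g(u)+g(v)\big)$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:g}}
Fix $\varepsilon>0$ and $z_1,z_2$. In the coordinates $(w_1,w_2,z_1,z_2)$ of $\UU$, let
\[
h(w_1,w_2)=f(w_1+2i\varepsilon,w_2+2i\varepsilon,z_1,z_2).
\]
By \eqref{eq:size}, $h$ is bounded and holomorphic for $\operatorname{Im}w_1,\operatorname{Im}w_2>-\varepsilon$. For fixed $s_1$, Cauchy's estimates show that $w_2\mapsto\partial_{w_1}h(s_1+i\,\cdot\,,w_2)$ is bounded and holomorphic with values in $\mathcal K=L^2((0,1/\varepsilon),t_1dt_1)$. Apply Lemma \ref{lem:half} to this function, and then to the scalar functions $h(\cdot,s_2)$:
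\begin{multline*}
\int_{\R^2}\Big(\int_0^\infty\!\!\int_0^{1/\varepsilon}|\partial_{w_1}\partial_{w_2}h(s_1+it_1,s_2+it_2)|^2\,t_1t_2\,dt_1dt_2\Big)^{1/2}ds_1ds_2\\
\le C\int_{\R^2}\Big(\int_0^\infty|\partial_{w_1}h(s_1+it_1,s_2)|^2\,t_1dt_1\Big)^{1/2}ds_1ds_2
\le C^2\int_{\R^2}|h(s_1,s_2)|\,ds_1ds_2 .
\end{multline*}
After integration in $z_1,z_2$, the right side is at most $C^2\|f\|_{H^1(\UU)}$. Since $|\partial_{w_1}\partial_{w_2}f|=|\partial_{t_1}\partial_{t_2}f|$, letting $\varepsilon\to0$ and using Fatou's lemma gives $\|\mathcal Gf\|_1\le C^2\|f\|_{H^1(\UU)}$. \qed

\end{document}
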